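\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{{\bar\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cred}{C^*_{\mathrm{red}}}
\newcommand{\UCP}{\mathrm{UCP}}
\DeclareMathOperator{\Hom}{Hom}
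\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trig}{Trig}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Compact Hypergroups from Powers of Charged Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every irreducible local discrete subfactor $\N\subset\M$ of type III is obtained by taking fixed points under a canonical compact hypergroup of unital completely positive (ucp) maps. This theorem of Bischoff, Del Vecchio and Giorgetti rests on a duality between the normal $\N$-bimodular ucp maps on $\M$ and the states of a commutative $C^*$-algebra.

We give a short proof of the duality, of the fixed point theorem and of the reduction to compact groups in depth 2. The main step is a Pimsner--Popa inequality for the powers of a charged field, whose constant grows polynomially with the exponent. It follows from the braid relations, and it takes the place of the amenability theory used in the original proof.
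\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inclusion of two local conformal field theories gives, for every interval of the circle, a type III subfactor $\N\subset\M$ with a conditional expectation $E$ \cite{LR95}. The statistics of the smaller theory provides a unitary braiding. When the subfactor is discrete \cite{ILP98}, $\M$ is generated over $\N$ by charged fields, and the locality of the larger theory says that these fields commute up to the braiding. Subfactors with this property are called local. The basic examples are fixed points under minimal actions of compact groups, and it is natural to ask what replaces the group in general.

The answer is a hypergroup of ucp maps. It was found by Bischoff \cite{Bi17} for finite index, and by Bischoff, Del Vecchio and Giorgetti \cite{BDG21} for all irreducible local discrete subfactors. The latter paper associates with $\N\subset\M$ a commutative *-algebra $\Trig(\N\subset\M)$, on which every $\N$-bimodular ucp map $\phi$ defines a state $\omega_\phi$. The closure of this algebra in the GNS representation of $\omega_E$ is denoted by $\Cred(\N\subset\M)$. The central result is \cite[Thm.~4.34]{BDG21}:

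\begin{introthm}{\ref{thm:duality}}
For an irreducible local discrete type III subfactor, $\phi\mapsto\omega_\phi$ is an affine homeomorphism from the normal $\N$-bimodular ucp maps on $\M$, with the pointwise weak operator topology, onto the states of $\Cred(\N\subset\M)$, with the weak* topology. Extreme maps correspond to characters.
\end{introthm}

All these maps are faithful and adjointable (Lemma \ref{lem:ucp}, Proposition \ref{prop:adjoint}). The duality leads to the description of the subfactor given in \cite[Thm.~4.51, 5.7]{BDG21}:

\begin{introthm}{\ref{thm:hypergroup} and \ref{thm:orbifold}}
The extreme maps form a compact metrizable hypergroup $K(\N\subset\M)$, whose Haar measure corresponds to $E$. It acts faithfully on $\M$ with fixed point algebra $\N$, and it is the only compact hypergroup that does so.
\end{introthm}

The sequels \cite{BDG22}, \cite{BDG23} build on these theorems, and we know of no proof other than the original one. That proof has two substantial parts. To bound $\omega_\phi$ in the reduced norm, it uses the amenability of unitarily braided categories \cite{LR97}, \cite{NY16}, expresses it by ucp-multipliers \cite{PV15}, and transfers the multipliers to $\M$ following \cite{JP19}. To realize every state by a ucp map, it uses generalized Q-systems, dual fields, the Fourier transform and a Radon--Nikodym theorem for completely positive maps.

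In this paper each part is replaced by one formula. The first is the inequality
\begin{equation}\label{eq:intro}
\chi^n\chi^{*n}\leq\binom{d+n-1}{n}\,E(\chi^n\chi^{*n})
\end{equation}
for a field $\chi$ whose charge has dimension $d$. It holds because $\chi^n$ is fixed by the braid group. The constant disappears on taking $n$-th roots, and the bound on $\omega_\phi$ follows. The second is the expression $x\mapsto\psi^*E(\chi x\chi^*)\psi$, where $\psi,\chi$ are fields with the same charge. These maps are visibly completely positive, and they give enough vector states to conclude by compactness. The algebra also becomes shorter once $\Trig(\N\subset\M)$ is placed inside $\M\otimes_\N\M$, and adjointability comes out as a consequence of the duality, with no computation of modular groups. Besides general operator algebra, the inputs are the structure theorem for discrete subfactors \cite{ILP98} and the basic properties of the trace and the twist \cite{LR97}, both recalled in Section \ref{sec:fields}. No result of \cite{BDG21} is used.

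Several ideas come from earlier work. The statements, the algebra, the pairing and the plan of proving surjectivity by density are those of \cite{BDG21}. Lemma \ref{lem:trace} is essentially \cite[Prop.~2.19]{BDG21}, and Sections \ref{sec:hyp}, \ref{sec:action} and \ref{sec:depth} follow in part the arguments of that paper. The algebra $(\M\otimes_\N\M)^\N$ and its pairing with bimodule maps are known from ring theory \cite{KS03}. For type II$_1$ factors, bimodular ucp maps were related to states on a tube algebra in \cite{PSV18}. The recursion behind \eqref{eq:intro} is a braided version of the Doplicher--Haag--Roberts computation of the trace of the symmetrizers \cite{DHR71}. Taking $n$-th roots is the familiar way of deducing amenability from subexponential growth, cf.\ \cite{BV09}.

Section \ref{sec:discrete} contains the background and the proof of \eqref{eq:intro}, and Section \ref{sec:defs} recalls the definitions of compact hypergroup and of action. The duality theorem and the hypergroup axioms are proven in Section \ref{sec:main}, the fixed point theorem in Section \ref{sec:action}. In Section \ref{sec:depth} we recover \cite[Thm.~7.5]{BDG21}: in depth 2 the hypergroup is a group.

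\section{Local discrete subfactors}\label{sec:discrete}

\subsection{Charged fields}\label{sec:fields}

Throughout, $\N\subset\M$ is a type III subfactor with separable predual. It is irreducible, $\N'\cap\M=\CC1$, and \textbf{discrete}: it has a normal faithful conditional expectation $E$ whose dual operator-valued weight is semifinite on $\N'\cap\M_1$, where $\M_1$ is the Jones extension. We denote by $\theta\in\End(\N)$ the dual canonical endomorphism. For $\rho,\sigma\in\End(\N)$ let
\begin{align*}
\Hom(\rho,\sigma)&:=\{t\in\N: t\rho(x)=\sigma(x)t \text{ for all } x\in\N\},\\
H_\rho&:=\{\psi\in\M:\psi x=\rho(x)\psi \text{ for all } x\in\N\}.
\end{align*}
The elements of $H_\rho$ are the \textbf{charged fields}. By irreducibility $H_{\id}=\CC1$, and $H_\rho$ is a Hilbert space with inner product $\psi^*\chi\in\CC$, whose norm is the operator norm. Moreover,
\[
H_\rho H_\sigma\subset H_{\rho\sigma},\qquad \Hom(\rho,\sigma)H_\rho\subset H_\sigma,\qquad E(H_\sigma H_\rho^*)\subset\Hom(\rho,\sigma).
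\]
Discreteness enters through the following structure theorem.

\begin{prop}[{\cite[Prop.~3.2, Thm.~3.3, Lem.~3.8]{ILP98}}]\label{prop:ILP}
The endomorphism $\theta$ is a countable direct sum of irreducible endomorphisms with finite dimension. An irreducible $\rho$ with finite dimension is contained in $\theta$ if and only if $H_\rho\neq0$. These spaces $H_\rho$ and $\N$ generate $\M$ as a von Neumann algebra.
\end{prop}

Let $\Irr(\theta)\ni\id$ be a set of representatives for the irreducible components of $\theta$. Let $\C\subset\End(\N)$ be the full rigid tensor $C^*$-category, with finite direct sums and subobjects, that they generate. For each $\rho\in\C$ fix a conjugate $\rhobar$ and a standard solution $r_\rho\in\Hom(\id,\rhobar\rho)$, $\rbar_\rho\in\Hom(\id,\rho\rhobar)$ of the conjugate equations $\rho(r_\rho^*)\rbar_\rho=1=\rhobar(\rbar_\rho^*)r_\rho$. By \cite[Sec.~3]{LR97}, $\Tr_\rho(t):=\rbar_\rho^*t\rbar_\rho$ is a faithful positive trace on the finite-dimensional $C^*$-algebra $\Hom(\rho,\rho)$, with $\Tr_\rho(1)=d(\rho)$, and
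\begin{equation}\label{eq:partial}
\Tr_{\sigma\rho}(t)=\Tr_\sigma\big(\sigma(\rbar_\rho^*)\,t\,\sigma(\rbar_\rho)\big),\qquad t\in\Hom(\sigma\rho,\sigma\rho).
\end{equation}

For $\psi\in H_\rho$ set $\psi^\bullet:=\psi^*\rbar_\rho\in H_\rhobar$, so that $\psi^*=r_\rho^*\psi^\bullet$. If $v_i\in\Hom(\rho_i,\rho)$ are isometries that decompose $\rho$ into irreducibles, then $\psi=\sum_iv_i(v_i^*\psi)$ with $v_i^*\psi\in H_{\rho_i}$. It follows that the linear span $\M_0$ of the spaces $\N H_\rho$, $\rho\in\Irr(\theta)$, is a *-algebra. It is ultraweakly dense in $\M$ by Proposition \ref{prop:ILP}.

\begin{defi}\label{def:local}
The subfactor is \textbf{local} if $\C$ has a unitary braiding $\eps_{\rho,\sigma}\in\Hom(\rho\sigma,\sigma\rho)$ such that, for all irreducible $\rho,\sigma$ contained in $\theta$,
\begin{equation}\label{eq:local}
\eps_{\rho,\sigma}\,\psi\chi=\chi\psi,\qquad\psi\in H_\rho,\ \chi\in H_\sigma.
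\end{equation}
\end{defi}

This is \cite[Def.~2.16]{BDG21} written in terms of fields, as in \cite[Sec.~2.3]{BDG22}. From now on $\N\subset\M$ is assumed to be local. By decomposing the fields as above and using the naturality of $\eps$, we get \eqref{eq:local} for all $\rho,\sigma\in\C$.

Recall that the \textbf{twist}
\begin{equation}\label{eq:twist}
\Theta_\rho:=\rho(\rbar_\rho^*)\,\eps_{\rho,\rho}\,\rho(\rbar_\rho)=\rho(\rbar_\rho^*\eps_{\rho,\rhobar}^*)\,\rbar_\rho\in\Hom(\rho,\rho)
\end{equation}
is unitary \cite[Sec.~4]{LR97}. The two expressions agree because $\rho(\eps_{\rho,\rhobar})\eps_{\rho,\rho}\rho(\rbar_\rho)=\eps_{\rho,\rho\rhobar}\rho(\rbar_\rho)=\rbar_\rho$. For irreducible $\rho$ the twist is a phase, since $\eps_{\rho,\rhobar}\rbar_\rho$ is a multiple of $r_\rho$ with the same norm. In general it is the direct sum of the phases of the irreducible summands.

\begin{lem}\label{lem:trace}
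Let $\rho\in\C$ and $\psi,\chi\in H_\rho$. Then $\Theta_\rho\chi=\chi$, $\dim H_\rho\leq d(\rho)$, and
\begin{equation}\label{eq:trace}
\psi^*\chi=\rbar_\rho^*\chi\psi^*\rbar_\rho=\Tr_\rho(E(\chi\psi^*)).
\end{equation}
In particular, for $\rho,\sigma\in\Irr(\theta)$, $\psi\in H_\rho$ and $\chi\in H_\sigma$,
\begin{equation}\label{eq:schur}
E(\chi\psi^*)=\delta_{\rho,\sigma}\,d(\rho)^{-1}\psi^*\chi.
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{eq:local} to $\chi$ and $\psi^\bullet$, and then \eqref{eq:twist}, we get
\[
\rbar_\rho^*\chi\psi^*\rbar_\rho=\rbar_\rho^*\chi\psi^\bullet=\rbar_\rho^*\eps_{\rho,\rhobar}^*\psi^*\rbar_\rho\chi=\psi^*\Theta_\rho\chi.
\]
The left hand side is positive if $\psi=\chi$. Thus left multiplication by $\Theta_\rho$ on $H_\rho$ is both positive and unitary, so it is the identity. This gives the first equality in \eqref{eq:trace}. The second holds because $E$ fixes scalars, and \eqref{eq:schur} follows since $E(\chi\psi^*)\in\Hom(\rho,\sigma)$. Finally, if $\psi_1,\dots,\psi_n\in H_\rho$ are orthonormal, then $\sum_i\psi_i\psi_i^*\leq1$, and \eqref{eq:trace} gives $n\leq d(\rho)$.
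\end{proof}

\subsection{Bimodular UCP maps}

Let $\Omega$ be a cyclic and separating unit vector for $\M$ whose state is $E$-invariant. A ucp map on $\M$ that preserves this state is normal and faithful. We denote by $\UCP^\sharp(\M,\Omega)$ the set of such maps $\phi$ that are \textbf{$\Omega$-adjointable}, meaning that
\[
(\phi^\sharp(x)\Omega,y\Omega)=(x\Omega,\phi(y)\Omega),\qquad x,y\in\M,
\]
for some ucp map $\phi^\sharp$. We denote by $\UCP_\N(\M)$ the set of normal $\N$-bimodular ucp maps on $\M$. Recall that a ucp map is $\N$-bimodular if and only if it fixes $\N$ pointwise \cite{Ch74}. Both sets carry the pointwise weak operator topology, in which the set of all ucp maps on $\M$ is compact \cite[Thm.~7.4]{Pa02}.

\begin{lem}\label{lem:ucp}
An $\N$-bimodular ucp map $\phi$ is normal if and only if $E\circ\phi=E$. The set $\UCP_\N(\M)$ is compact and convex. Its elements are faithful, they preserve the state of $\Omega$, and they are determined by their restrictions $H_\rho\to H_\rho$, $\rho\in\Irr(\theta)$.
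\end{lem}

\begin{proof}
By bimodularity $\phi(H_\rho)\subset H_\rho$. Since $E(H_\rho)\subset\Hom(\id,\rho)=0$ for $\id\neq\rho\in\Irr(\theta)$, we have $E\circ\phi=E$ on $\M_0$, hence on $\M$ if $\phi$ is normal. Conversely, if $E\circ\phi=E$, then $\phi$ preserves the state of $\Omega$, so it is normal and faithful. Bimodularity and $E\circ\phi=E$ are closed convex conditions. The last claim follows from the density of $\M_0$.
\end{proof}

\subsection{A Pimsner--Popa inequality for powers of fields}

When the index is infinite, there is no constant $c$ such that $x\leq cE(x)$ for all positive $x\in\M$, cf.\ \cite{PP86}. Locality provides a substitute along the powers of a single field.

\begin{prop}\label{prop:PP}
Let $\rho\in\C$, $d:=d(\rho)$ and $\chi\in H_\rho$. For every $n\geq1$,
\[
\chi^n\chi^{*n}\leq c_n\,E(\chi^n\chi^{*n}),\qquad c_n:=\binom{d+n-1}{n}=\prod_{j=0}^{n-1}\frac{d+j}{1+j}.
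\]
Moreover, $c_n^{1/n}\to1$.
\end{prop}

\begin{proof}
Let $t_n:=E(\chi^n\chi^{*n})\in\Hom(\rho^n,\rho^n)$, let $p_n$ be its support projection, and let $\tau_n:=\Tr_{\rho^n}(p_n)$. As $E$ is faithful, for $x\in\N$ we have
\begin{equation}\label{eq:support}
x\chi^n=0\iff xt_nx^*=0\iff xp_n=0.
\end{equation}
In particular $p_n\chi^n=\chi^n$. Thus $\chi^n=t_n^{1/2}\eta$, where $\eta:=t_n^{-1/2}\chi^n\in H_{\rho^n}$ and the inverse is taken under $p_n$. Since $E(\eta\eta^*)=p_n$, equation \eqref{eq:trace} gives $\|\eta\|^2=\tau_n$. Hence
\[
\chi^n\chi^{*n}=t_n^{1/2}\eta\eta^*t_n^{1/2}\leq\tau_nt_n.
\]
Clearly $\tau_1\leq d$, so it is enough to prove that $\tau_{n+1}\leq\frac{d+n}{1+n}\tau_n$.

The unitaries $g_j:=\rho^{j-1}(\eps_{\rho,\rho})$ satisfy the braid relations. By locality $g_j\chi^n=\chi^n$ for $j<n$, and by Lemma \ref{lem:trace} $\rho^{n-1}(\Theta_\rho)\chi^n=\chi^n$. Also $p_n\chi^{n+1}=\chi^{n+1}$. Therefore \eqref{eq:support} yields
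\begin{equation}\label{eq:fixed}
g_jp_n=p_n=p_ng_j\quad(j<n),\qquad\rho^{n-1}(\Theta_\rho)p_n=p_n,\qquad p_{n+1}\leq p_n.
\end{equation}
Put $u_k:=g_kg_{k+1}\cdots g_n$ for $1\leq k\leq n$, and $u_{n+1}:=1$. If $k<j\leq n$, the braid relations give $g_ju_k=u_kg_{j-1}$, so $g_j$ fixes $u_kp_n$. For $k<l\leq n+1$ the unitary $u_l$ is a product of such $g_j$, whence
\[
p_nu_l^*u_kp_n=p_nu_kp_n=p_ng_np_n.
\]
Now let $X:=\sum_{k=1}^{n+1}u_kp_n\in\Hom(\rho^{n+1},\rho^{n+1})$. By \eqref{eq:fixed} we have $p_{n+1}X=(n+1)p_{n+1}$, and so
\begin{equation}\label{eq:X}
(n+1)^2p_{n+1}=X^*p_{n+1}X\leq X^*X=(n+1)p_n+\tfrac{n(n+1)}{2}\,p_n(g_n+g_n^*)p_n.
\end{equation}
Since $p_n$ commutes with $\rho^n(\N)$, equations \eqref{eq:partial}, \eqref{eq:twist} and \eqref{eq:fixed} give
\[
\Tr_{\rho^{n+1}}(p_n)=d\,\tau_n,\qquad\Tr_{\rho^{n+1}}(p_ng_np_n)=\Tr_{\rho^n}(p_n\rho^{n-1}(\Theta_\rho)p_n)=\tau_n.
\]
The trace of \eqref{eq:X} therefore reads $(n+1)\tau_{n+1}\leq(d+n)\tau_n$, as required. The last claim holds because $c_{n+1}/c_n\to1$.
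\end{proof}

\begin{rmk}
The constant is optimal for integer $d$. Let $\N=\M^G$ for a minimal action of $G=\mathrm U(d)$, and let $\chi$ be a unit vector in a space $H_\rho$ that carries the defining representation. By Schur's lemma, $c_nE(\chi^n\chi^{*n})$ is a projection, namely the one associated with the $c_n$-dimensional space of symmetric tensors in $H_\rho^{\otimes n}$.
\end{rmk}

\section{Compact hypergroups and their actions}\label{sec:defs}

We use the notions of \cite[Def.~3.2, 5.1]{BDG21}. For a compact Hausdorff space $K$, let $P(K)$ be the set of probability Radon measures with the weak* topology.

\begin{defi}\label{def:hypergroup}
A \textbf{compact hypergroup} structure on $K$ consists of a biaffine associative convolution $\ast$ on $P(K)$, an involutive homeomorphism $k\mapsto k^\sharp$ of $K$, extended to measures by pushforward, and a point $e=e^\sharp$, subject to three axioms.
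\begin{itemize}
\item[$(i)$] $\delta_e$ is a unit for $\ast$, and $(\mu\ast\nu)^\sharp=\nu^\sharp\ast\mu^\sharp$.
\item[$(ii)$] $(k,l)\mapsto\delta_k\ast\delta_l$ is jointly continuous.
\item[$(iii)$] Write $(L_lf)(k):=(\delta_l\ast\delta_k)(f)$ and $(R_lf)(k):=(\delta_k\ast\delta_l)(f)$. There is a \textbf{Haar measure} $\mu_K\in P(K)$, with full support, such that for all $f,g\in C(K)$ and $l\in K$
\[
\int(L_lf)\,g\dd\mu_K=\int f\,(L_{l^\sharp}g)\dd\mu_K,\qquad\int(R_lf)\,g\dd\mu_K=\int f\,(R_{l^\sharp}g)\dd\mu_K.
\]
\end{itemize}
\end{defi}

\begin{defi}\label{def:action}
An \textbf{action} of $K$ on $\M$ is a continuous map $\alpha$ from $K$ to the extreme points of $\UCP^\sharp(\M,\Omega)$ such that the weak integrals $\tilde\alpha(\mu):=\int\alpha(k)\dd\mu(k)$, $\mu\in P(K)$, satisfy
\[
\tilde\alpha(\mu\ast\nu)=\tilde\alpha(\mu)\circ\tilde\alpha(\nu),\qquad\tilde\alpha(\mu^\sharp)=\tilde\alpha(\mu)^\sharp,\qquad\tilde\alpha(\delta_e)=\id.
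\]
It is \textbf{faithful} if $\alpha$ is injective. We write $\M^K$ for the set of elements fixed by every $\alpha(k)$.
\end{defi}

\section{The compact hypergroup of a local discrete subfactor}\label{sec:main}

\subsection{The algebra of trigonometric polynomials}

Let $\M\otimes_\N\M$ be the algebraic relative tensor product, regarded as an $\M$-bimodule.

\begin{defi}
$\Trig(\N\subset\M)$ is the set of all elements
\[
T(\psi,\chi):=\psi^*\otimes\chi\in\M\otimes_\N\M,\qquad\psi,\chi\in H_\rho,\ \rho\in\C.
\]
\end{defi}

This set is a vector space. Indeed, if $\psi_i,\chi_i\in H_{\rho_i}$ and $v_i\in\Hom(\rho_i,\rho)$ are isometries with orthogonal ranges that sum to $1$, then
\begin{equation}\label{eq:sum}
\textstyle\sum_iT(\psi_i,\chi_i)=T\big(\sum_iv_i\psi_i,\sum_iv_i\chi_i\big).
\end{equation}
Read from right to left, the same identity shows that the $T(\psi,\chi)$ with $\psi,\chi\in H_\rho$, $\rho\in\Irr(\theta)$, span $\Trig(\N\subset\M)$.

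Every $a\in\Trig(\N\subset\M)$ commutes with $\N$, so $x\otimes y\mapsto xay$ is well defined on $\M\otimes_\N\M$. We thus obtain a bilinear product $a\ast T(\psi,\chi):=\psi^*a\chi$, that is,
\begin{equation}\label{eq:product}
T(\psi_1,\chi_1)\ast T(\psi_2,\chi_2)=T(\psi_1\psi_2,\chi_1\chi_2).
\end{equation}
It is associative with unit $\one:=T(1,1)$. It is commutative by \eqref{eq:local}, because $T(u\psi,u\chi)=T(\psi,\chi)$ for every unitary intertwiner $u\in\N$.

\subsection{The pairing and the reduced $C^*$-algebra}

Let $\phi\in\UCP_\N(\M)$. By bimodularity, the expressions $x\phi(y)$ and $x_2\phi(y_2y_1^*)x_1^*$ are well defined in terms of $x\otimes y$ and $x_i\otimes y_i\in\M\otimes_\N\M$. On $\Trig(\N\subset\M)$ their values commute with $\N$, so they are scalars. We get a linear functional and a sesquilinear form
\begin{equation}\label{eq:forms}
\omega_\phi(T(\psi,\chi)):=\psi^*\phi(\chi),\qquad\big(T(\psi_1,\chi_1),T(\psi_2,\chi_2)\big)_\phi:=\psi_2^*\phi(\chi_2\chi_1^*)\psi_1.
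\end{equation}
The form is positive, since every element is a single $T(\psi,\chi)$, and $\omega_\phi(a)=(\one,a)_\phi$. For $\phi=E$ and $\psi_i,\chi_i\in H_{\rho_i}$, $\rho_i\in\Irr(\theta)$, equation \eqref{eq:schur} gives the orthogonality relations
\begin{equation}\label{eq:orth}
\big(T(\psi_1,\chi_1),T(\psi_2,\chi_2)\big)_E=\delta_{\rho_1,\rho_2}\,d(\rho_1)^{-1}(\psi_2^*\psi_1)(\chi_1^*\chi_2).
\end{equation}
Hence orthonormal bases of the spaces $H_\rho$ give a countable orthogonal basis of $\Trig(\N\subset\M)$, and $(\cdot,\cdot)_E$ is an inner product. Let $\|\cdot\|_E$ be its norm and $\Hil_E$ the completion.

\begin{lem}\label{lem:star}
Let $a=T(\psi,\chi)$ and $a^\bullet:=T(\psi^\bullet,\chi^\bullet)$. For all $b,c\in\Trig(\N\subset\M)$ and $\phi\in\UCP_\N(\M)$,
\[
(b\ast a,c)_\phi=(b,c\ast a^\bullet)_\phi,\qquad\|b\ast a\|_E\leq\|\psi\|\,\|\chi\|\,\|b\|_E.
\]
\end{lem}

\begin{proof}
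Let $\psi,\chi\in H_\rho$, $b=T(\psi_1,\chi_1)$ and $c=T(\psi_2,\chi_2)$. The element $y:=\psi_2^*\phi(\chi_2\chi^*\chi_1^*)\psi_1$ belongs to $H_\rho^*$. Moving $\rbar_\rho\in\N$ to the right and using \eqref{eq:trace}, we find
\[
(b,c\ast a^\bullet)_\phi=\rbar_\rho^*\psi\psi_2^*\phi(\chi_2\chi^*\rbar_\rho\chi_1^*)\psi_1=\rbar_\rho^*\psi y\rbar_\rho=y\psi=(b\ast a,c)_\phi.
\]
For the second claim, use $\chi\chi^*\leq\|\chi\|^2$ in $\|b\ast a\|_E^2=\psi^*\psi_1^*E(\chi_1\chi\chi^*\chi_1^*)\psi_1\psi$.
\end{proof}

Multiplication by $a$ therefore extends to a bounded operator $\lambda(a)$ on $\Hil_E$, and $\lambda(a)^*=\lambda(a^\bullet)$. The homomorphism $\lambda$ is injective, because $\lambda(a)\one=a$. It follows that $a^\bullet$ depends only on $a$, and that $a\mapsto a^\bullet$ makes $\Trig(\N\subset\M)$ a *-algebra. Taking $b=\one$ in the lemma gives
\begin{equation}\label{eq:state}
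\omega_\phi(a^\bullet\ast c)=(a,c)_\phi.
\end{equation}
So each $\omega_\phi$ is a state of this *-algebra, and $\lambda$ is the GNS representation of $\omega_E$.

\begin{defi}
$\Cred(\N\subset\M)$ is the norm closure of $\lambda(\Trig(\N\subset\M))$. It is a commutative unital separable $C^*$-algebra, and we regard $\Trig(\N\subset\M)$ as a subalgebra of it.
\end{defi}

\begin{rmk}
This remark only compares notation. In \cite[Def.~4.1]{BDG21} the same algebra is realized on the finitely supported elements of $\Hom(\theta,\theta)$. Let $\gamma$ be the canonical endomorphism and $w\in\Hom(\id,\theta)$ the isometry with $E=w^*\gamma(\cdot)w$. Put $w_\psi:=\gamma(\psi^*)w$, so that $w_\chi^*w_\psi=E(\chi\psi^*)$. Choose bases $\{\psi_i\}$ of the $H_\rho$, $\rho\in\Irr(\theta)$, with $E(\psi_i\psi_j^*)=\delta_{i,j}$. The map $x\otimes y\mapsto\gamma(x)ww^*\gamma(y)$ sends our basis $T(\psi_i,\psi_j)$ to the matrix units $w_{\psi_i}w_{\psi_j}^*$ of $\Hom(\theta,\theta)$. The product and involution of \cite{BDG21} are $m^*a\theta(b)m$ and $\theta(w^*m^*a^*)mw$, where $m$ is the formal sum $\sum_i\gamma(w_{\psi_i}\psi_i)$. For $\chi\in H_\rho$, $\rho\in\Irr(\theta)$, expansion in the basis gives $\theta(w_\chi^*)m=\gamma(\chi)$ and $w_\chi^*mw=\rho(w_{\chi^\bullet})\rbar_\rho$. Substituting these, one obtains \eqref{eq:product} and $T(\psi,\chi)^\bullet=T(\psi^\bullet,\chi^\bullet)$. The pairing is given by the same formula in both papers.
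\end{rmk}

\subsection{The duality theorem}

\begin{thm}\label{thm:duality}
Let $\N\subset\M$ be an irreducible local discrete type III subfactor. For every $\phi\in\UCP_\N(\M)$, the functional $\omega_\phi$ extends to a state of $\Cred(\N\subset\M)$. The map $\phi\mapsto\omega_\phi$ is an affine homeomorphism from $\UCP_\N(\M)$ onto the state space with the weak* topology. In particular, the extreme maps correspond to the characters.
\end{thm}

\begin{proof}
\emph{Extension.} Let $a=T(\psi,\chi)$, so that its $n$-th power is $a^n=T(\psi^n,\chi^n)$. For $n=2^j$, repeated use of the Cauchy--Schwarz inequality gives $|\omega_\phi(a)|^{2n}\leq\omega_\phi((a^\bullet\ast a)^n)$. By commutativity and \eqref{eq:state}, the right hand side equals $(a^n,a^n)_\phi$. Since $\phi$ is positive and fixes $\N$, Proposition \ref{prop:PP} yields
\[
|\omega_\phi(a)|^{2n}\leq\psi^{*n}\phi(\chi^n\chi^{*n})\psi^n\leq c_n\,\psi^{*n}E(\chi^n\chi^{*n})\psi^n=c_n\|\lambda(a)^n\one\|_E^2\leq c_n\|\lambda(a)\|^{2n}.
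\]
Taking $2n$-th roots and letting $n\to\infty$, we get $|\omega_\phi(a)|\leq\|\lambda(a)\|$. As $\omega_\phi(\one)=1$, it extends to a state.

\emph{Embedding.} The map $\phi\mapsto\omega_\phi$ is affine. It is continuous, because $\omega_\phi(a)$ is continuous in $\phi$ for $a$ in the dense subalgebra $\Trig(\N\subset\M)$. It is injective by Lemma \ref{lem:ucp}, because $\omega_\phi$ determines $\phi$ on every $H_\rho$. By the compactness of $\UCP_\N(\M)$, it is a homeomorphism onto a closed convex set $S$ of states.

\emph{Surjectivity.} For $a=T(\psi,\chi)$ with $\|a\|_E=1$, define
\[
\phi_a(x):=\psi^*E(\chi x\chi^*)\psi,\qquad x\in\M.
\]
This map is normal, completely positive and $\N$-bimodular, and $\phi_a(1)=\|a\|_E^2=1$. For $b=T(\psi',\chi')$ we have
\[
\omega_{\phi_a}(b)=(\psi\psi')^*E(\chi\chi'\chi^*)\psi=(a,a\ast b)_E=(a,\lambda(b)a)_E.
\]
So $S$ contains the vector states given by a dense set of unit vectors in $\Hil_E$. If some state $\omega$ were not in $S$, the Hahn--Banach theorem would give a self-adjoint $h\in\Cred(\N\subset\M)$ with $\omega(h)>0$ and $\omega'(h)\leq0$ for all $\omega'\in S$. The latter condition forces $h\leq0$, a contradiction.
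\end{proof}

\subsection{The hypergroup structure}\label{sec:hyp}

\begin{defi}
$K=K(\N\subset\M)$ is the set of extreme points of $\UCP_\N(\M)$.
\end{defi}

By Theorem \ref{thm:duality}, $K$ is the spectrum of $\Cred(\N\subset\M)$, hence compact and metrizable. We identify $\Cred(\N\subset\M)$ with $C(K)$, so that $T(\psi,\chi)$ is the function $k\mapsto\psi^*k(\chi)$. Writing $\mu_\phi$ for the measure of the state $\omega_\phi$, we have an affine homeomorphism $\phi\mapsto\mu_\phi$ from $\UCP_\N(\M)$ onto $P(K)$, with $\mu_k=\delta_k$ for $k\in K$.

\begin{prop}\label{prop:adjoint}
Every $\phi\in\UCP_\N(\M)$ is $\Omega$-adjointable, with $\phi^\sharp\in\UCP_\N(\M)$. The adjoint restricts to an involutive homeomorphism of $K$, and $\mu_{\phi^\sharp}=\mu_\phi^\sharp$. On every $H_\rho$, $\phi^\sharp$ is the Hilbert space adjoint of $\phi$.
\end{prop}

\begin{proof}
The map $x\otimes y\mapsto y^*\otimes x^*$ restricts to an antilinear involution $T(\psi,\chi)^\dagger=T(\chi,\psi)$ of $\Trig(\N\subset\M)$. It is multiplicative by \eqref{eq:product}, and by \eqref{eq:orth} it extends to an antiunitary $J$ on $\Hil_E$. Thus $\lambda(a^\dagger)=J\lambda(a)J$, and $\dagger$ extends to an antilinear *-automorphism of $C(K)$. By Gelfand duality, $f^\dagger(k)=\overline{f(k^\sharp)}$ for an involutive homeomorphism $k\mapsto k^\sharp$ of $K$.

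Define $\phi^\sharp\in\UCP_\N(\M)$ by $\mu_{\phi^\sharp}:=\mu_\phi^\sharp$. Then $\omega_{\phi^\sharp}(a)=\overline{\omega_\phi(a^\dagger)}$, which means that
\begin{equation}\label{eq:adj}
\psi^*\phi^\sharp(\chi)=\phi(\psi)^*\chi,\qquad\psi,\chi\in H_\rho.
\end{equation}
By \eqref{eq:schur} and \eqref{eq:adj}, we have $E(\phi^\sharp(x)y)=E(x\phi(y))$ for $x\in H_\rho$, $y\in H_\sigma^*$ and $\rho,\sigma\in\Irr(\theta)$. This extends to $x,y\in\M_0=\M_0^*$ by bimodularity, and to $x,y\in\M$ by normality in each variable. Evaluating in the state of $\Omega$ shows that $\phi^\sharp$ is the $\Omega$-adjoint.
\end{proof}

\begin{thm}\label{thm:hypergroup}
$K(\N\subset\M)$ is a compact hypergroup, with convolution $\mu_{\phi_1}\ast\mu_{\phi_2}:=\mu_{\phi_1\circ\phi_2}$, involution given by the $\Omega$-adjoint, identity $e=\id$ and Haar measure $\mu_E$.
\end{thm}

\begin{proof}
The state $\omega_{\id}$ is multiplicative by \eqref{eq:product}, so $\id\in K$. Composition is biaffine and associative, and $(i)$ follows from Proposition \ref{prop:adjoint}. By Theorem \ref{thm:duality}, convergence in $\UCP_\N(\M)$ means convergence of the restrictions to each of the finite-dimensional spaces $H_\rho$. Composition is thus jointly continuous, which gives $(ii)$.

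The vector $\one$ is cyclic for the commutative algebra $\Cred(\N\subset\M)$, hence separating, so $\mu_E$ has full support. For $l\in K$, equation \eqref{eq:adj} gives
\[
L_lT(\psi,\chi)=T(l^\sharp(\psi),\chi),\qquad R_lT(\psi,\chi)=T(\psi,l(\chi)).
\]
From \eqref{eq:orth} and \eqref{eq:adj} we read off that $(L_lf,g)_E=(f,L_{l^\sharp}g)_E$ and $(R_lf,g)_E=(f,R_{l^\sharp}g)_E$ for trigonometric polynomials $f,g$, where $(f,g)_E=\int\bar fg\dd\mu_E$. The operators $L_l$ and $R_l$ are contractions of $C(K)$, so these identities extend to all $f,g\in C(K)$. They also commute with complex conjugation, and replacing $f$ by $\bar f$ gives $(iii)$.
\end{proof}

\section{The subfactor as a generalized orbifold}\label{sec:action}

\begin{thm}\label{thm:orbifold}
The maps in $K=K(\N\subset\M)$ define a faithful action of $K$ on $\M$, and $\M^K=\N$. If $\alpha$ is a faithful action of a compact hypergroup $K'$ on $\M$ with $\M^{K'}=\N$, then $\alpha$ is a homeomorphism of $K'$ onto $K$, and the induced map on measures preserves convolution and involution.
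\end{thm}

\begin{proof}
Suppose that $k\in K$ is a proper convex combination of $\phi_1,\phi_2\in\UCP^\sharp(\M,\Omega)$. Unitaries are extreme in the unit ball of $\M$, so $\phi_1$ and $\phi_2$ fix every unitary of $\N$. They therefore lie in $\UCP_\N(\M)$, and they equal $k$. Thus $k$ is extreme in $\UCP^\sharp(\M,\Omega)$.

For $\mu\in P(K)$, the weak integral $\int k\dd\mu(k)$ belongs to $\UCP_\N(\M)$ by Lemma \ref{lem:ucp}. Pairing it with $T(\psi,\chi)$ shows that its measure is $\mu$. In other words,
\begin{equation}\label{eq:barycenter}
\phi=\int_Kk\dd\mu_\phi(k),\qquad\phi\in\UCP_\N(\M).
\end{equation}
By Theorem \ref{thm:hypergroup} and Proposition \ref{prop:adjoint}, the inclusion of $K$ is then a faithful action. Clearly $\N\subset\M^K$. Conversely, if $x\in\M^K$, then \eqref{eq:barycenter} gives $x=E(x)\in\N$.

Now let $\alpha$ be as in the statement. Each $\alpha(k)$ is normal, fixes $\N$, and is extreme in $\UCP^\sharp(\M,\Omega)\supset\UCP_\N(\M)$. Hence $\alpha$ is a continuous injection $K'\to K$. By \eqref{eq:barycenter}, the measure of $\tilde\alpha(\mu)$ is the pushforward $\alpha_*\mu$, so $\alpha_*$ preserves convolution and involution. It remains to show that $\alpha$ is onto. Let $F:=\tilde\alpha(\mu_{K'})$. For $l\in K'$, the normality of $\alpha(l)$ and axiom $(iii)$ with $g=1$ give
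\[
\alpha(l)\circ F=\int_{K'}\tilde\alpha(\delta_l\ast\delta_k)\dd\mu_{K'}(k)=F.
\]
So $F$ takes values in $\M^{K'}=\N$, and $F=E\circ F=E$ by Lemma \ref{lem:ucp}. Consequently $\mu_E=\alpha_*\mu_{K'}$ is concentrated on the compact set $\alpha(K')$. Since $\mu_E$ has full support, $\alpha(K')=K$.
\end{proof}

\section{Subfactors with depth 2}\label{sec:depth}

An irreducible subfactor has \textbf{depth 2} if $\N'\cap\M_2\cong\theta(\N)'\cap\M$ is a factor, where $\M_2$ is the second Jones extension. In this case discreteness already follows from the existence of $E$ \cite[Thm.~12.2, Prop.~12.4]{EN96}, so our standing assumptions are those of \cite[Thm.~7.5]{BDG21}.

\begin{thm}
If $\N\subset\M$ has depth 2, then $K(\N\subset\M)$ is the group $\Aut_\N(\M)$ of automorphisms of $\M$ that fix $\N$ pointwise. In particular, $\N$ is the fixed point algebra of a compact metrizable group.
\end{thm}

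\begin{proof}
Let $\rho\in\Irr(\theta)$ and put $s:=\sum_i\psi_i\psi_i^*$ for an orthonormal basis $\{\psi_i\}$ of $H_\rho$. We claim that $s=1$. Take isometries $v\in\Hom(\rho,\theta)$ and $w\in\Hom(\id,\theta)$. For $x\in\theta(\N)'\cap\M$ we have $v^*xw\in H_\rho$, hence $v(1-s)v^*\,x\,ww^*=0$. Both $v(1-s)v^*$ and $ww^*\neq0$ are projections in the factor $\theta(\N)'\cap\M$, so the first one vanishes. This proves the claim.

By \eqref{eq:product}, the state $\omega_\phi$ is multiplicative if and only if
\[
\psi_2^*\psi_1^*\,\phi(\chi_1\chi_2)=\psi_2^*\psi_1^*\,\phi(\chi_1)\phi(\chi_2)\qquad\text{for all }\psi_i,\chi_i\in H_{\rho_i},\ \rho_i\in\Irr(\theta).
\]
Multiply on the left by $\psi_1\psi_2$ and sum over orthonormal bases. By the claim, the condition is equivalent to $\phi(\chi_1\chi_2)=\phi(\chi_1)\phi(\chi_2)$. By bimodularity and normality, it says that $\phi$ is multiplicative on $\M$. Such a $\phi$ is injective, because it is faithful. It therefore maps each finite-dimensional space $H_\rho$ onto itself, and it is surjective by Proposition \ref{prop:ILP}. So $K(\N\subset\M)=\Aut_\N(\M)$, with the group law as convolution and $\phi^\sharp=\phi^{-1}$. The last statement follows from Theorem \ref{thm:orbifold}.
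\end{proof}

\end{document}
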